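\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathscr A}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Var}{\mathrm{Var}}

\title{\bf Sharp Entropy Decay for the Boundary Driven
Kipnis--Marchioro--Presutti Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Kipnis--Marchioro--Presutti chain between reservoirs at arbitrary
positive temperatures, the relative entropy with respect to the steady state is
shown to decay at the optimal diffusive rate, with a prefactor independent of
the length of the chain. We also treat general networks, and prove that the
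entropy contraction coefficient of any Markov kernel can be tested on sets, up
to a universal factor.
\end{abstract}

\section{Introduction}

Write $H(\nu|\mu)=\int\log\frac{\dd\nu}{\dd\mu}\,\dd\nu$ for the relative
entropy, with the value $\infty$ if $\nu\not\ll\mu$. If $P$ is a Markov kernel
with invariant probability measure $\mu$, its entropy contraction coefficient is
\[
\eta(P):=\sup\Big\{\frac{H(\nu P|\mu)}{H(\nu|\mu)}:\ 0<H(\nu|\mu)<\infty\Big\}\le1 .
\]
For a Markov semigroup, the estimate
\begin{equation}\label{MLS}
\eta(P_t)\le \e^{-ct},\qquad t\ge0,
\end{equation}
is the integrated form of the modified log-Sobolev inequality.

We study $\eta(P_t)$ for the model of heat conduction due to Kipnis, Marchioro
and Presutti \cite{KMP}. Consider a finite graph with vertex set
$V\cup\partial V$ and edge weights $c_e>0$. We assume that $V$ is connected,
that $\partial V\neq\emptyset$, that every edge has an endpoint in $V$, and that
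every $z\in\partial V$ lies on an edge. The vertices $z\in\partial V$ are
reservoirs with temperatures $T_z>0$. Put
\[
T_-=\min_{z}T_z,\qquad T_+=\max_zT_z,\qquad \rho=T_+/T_- .
\]
The \emph{KMP process} $\zeta_t\in[0,\infty)^V$ evolves as follows. Each edge
$e=\{x,y\}$ rings at rate $c_e$, and then
\begin{equation}\label{rule}
(\zeta(x),\zeta(y))\ \longmapsto\ (\zeta(x)+\zeta(y))\,(U,1-U),
\end{equation}
where $U$ is a new uniform variable on $[0,1]$. If $y\in\partial V$, the energy
$\zeta(y)$ in \eqref{rule} is a new exponential variable of mean $T_y$, and the
share allotted to $y$ is discarded. Let $P_t$ be the semigroup of this process.
It has a unique invariant probability measure $\mu$ (see Section 4). For
$T_-<T_+$ this is a non-equilibrium steady state, and in general no explicit
formula for it is known.

The \emph{chain of length $N$} is the path $0,1,\dots,N+1$ with
$\partial V=\{0,N+1\}$ and $c_e=1$.

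\begin{thm}\label{T1}
For the chain of length $N$, let $\lambda=1-\cos\frac{\pi}{N+1}$. There is a
constant $C$, depending only on $\rho$, such that
\[
\e^{-\lambda t}\le\eta(P_t)\le C\e^{-\lambda t},\qquad t\ge0,\ N\ge1 .
\]
Consequently, for every initial law $\nu$ and every $f\in L^2(\mu)$,
\[
H(\nu P_t|\mu)\le C\e^{-\lambda t}H(\nu|\mu),\qquad
\Var_\mu(P_tf)\le C\e^{-\lambda t}\,\Var_\mu(f).
\]
\end{thm}

On a general network the bounds are expressed through a single random walk. Let
\[
Lf(x)=\frac12\sum_{y\sim x}c_{\{x,y\}}\big(f(y)-f(x)\big),\qquad x\in V .
\]
Extending functions by zero on $\partial V$, we regard $L$ as a symmetric
negative definite matrix on $\R^V$. Let $\lambda$ be the smallest eigenvalue of
$-L$, and set
\[
G=(-L)^{-1},\qquad q_t=\e^{tL}1,\qquad \kappa(t)=\max_{x\in V}q_t(x).
\]
Thus $q_t(x)$ is the probability that the walk started at $x$ has not reached
$\partial V$ by time $t$. Let $h$ be the harmonic extension of
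$(T_z)_{z\in\partial V}$ to the graph, and define
\begin{equation}\label{Lam}
J=\frac1{(T_+-T_-)^2}\sum_{e=\{x,y\}}c_e\big(h(x)-h(y)\big)^2,\qquad
\Lambda=J\max_{x\in V}G(x,x),
\end{equation}
with $\Lambda=0$ if $T_-=T_+$.

\begin{thm}\label{T2}
There is a constant $C$, depending only on $\rho$, such that on every network
\begin{equation}\label{main}
\kappa(t)\le\eta(P_t)\le C(1+\Lambda)\,\kappa\big((t-\lambda^{-1})^+\big),
\qquad t\ge0 .
\end{equation}
In particular $t^{-1}\log\eta(P_t)\to-\lambda$ as $t\to\infty$. If $T_-=T_+$,
then $\eta(P_t)=\kappa(t)$.
\end{thm}

\paragraph{Remark 1.1.}
(1) Local equilibrium and Fourier's law were obtained in \cite{KMP}, and the
non-local large deviation functional of the steady state was derived in
\cite{BGL}. For the reversible chain without reservoirs, the spectral gap is of
order $N^{-2}$ and the mixing time is known \cite{GKS,CLL}. For $T_-<T_+$ we are
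not aware of an earlier estimate of $\eta(P_t)$ on the time scale $N^2$.

Log-Sobolev inequalities for non-equilibrium steady states of diffusions are
proved in \cite{MW,HKMR}, and for boundary driven oscillator chains in
\cite{Lu}. Theorem \ref{T1} cannot be reached through an inequality between
entropy and its production. Indeed, if some site is not adjacent to a reservoir,
then $\kappa(t)=1-O(t^2)$ as $t\to0$. By \eqref{main}, the estimate \eqref{MLS}
then fails for every $c>0$, so a prefactor $C>1$ is unavoidable.

(2) Two earlier ideas are essential to the proof. Bonetto, Geisinger, Loss and
Ried \cite{BGLR} obtained entropy decay for a Kac system with a reservoir at one
temperature by conditioning on the collisions and applying a Brascamp--Lieb
inequality. Our upper bound for $T_-=T_+$ is essentially their argument, carried
out by Lehec's method \cite{Le}. De Masi, Ferrari and Gabrielli \cite{DFG}
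showed that $\mu$ is a mixture of product measures indexed by a random
temperature profile. For $T_-<T_+$, the new task is to control the entropy
carried by this profile.

(3) The number $G(x,x)$ is twice the effective resistance between $x$ and
$\partial V$. If only two temperatures occur, $J$ is the effective conductance
between the hot and the cold reservoirs. Hence $\Lambda\le\frac12$ for any path
with reservoirs at its two ends, whatever the weights. For a box of side $N$ in
$\mathbb Z^d$ between two opposite faces, $\Lambda$ is of order $\log N$ if $d=2$
and $N^{d-2}$ if $d\ge3$. There Theorem \ref{T2} gives the exact exponential
rate, but we do not know whether the factor $1+\Lambda$ can be removed.

\bigskip

Our estimates first give entropy decay with an additive error. The next result,
which holds for all Markov kernels, removes this error. We write
$\mu_A=\mu(\cdot\,|A)$.

\begin{thm}\label{T3}
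Let $P$ be a Markov kernel on a Polish space with invariant probability measure
$\mu$, and let
\[
\eta_0(P)=\sup_{\mu(A)>0}\frac{H(\mu_AP|\mu)}{1+\log(1/\mu(A))}.
\]
Then $\eta_0(P)\le\eta(P)\le C_0\,\eta_0(P)$, where $C_0$ is a universal
constant.
\end{thm}

Its proof uses a decomposition into level sets, as do the capacity criteria for
log-Sobolev inequalities (see e.g.\ \cite{BR}).

Section 2 contains an entropy inequality for the semigroup started from a
product measure. Theorem \ref{T3} is proved in Section 3. In Section 4 we
estimate the fluctuations of the random temperature profile and deduce Theorems
\ref{T1} and \ref{T2}.

\section{The semigroup entropy inequality}

For $\theta\in[T_-,T_+]^V$, let $\pi_\theta$ be the product of the exponential
laws with means $\theta(x)$, $x\in V$. Throughout, $|\cdot|$ is the Euclidean
norm.

\begin{thm}\label{T4}
There is a constant $C$, depending only on $\rho$, such that for all $t\ge0$,
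all $\theta,\theta'\in[T_-,T_+]^V$ and all probability measures $\nu$,
\begin{align}
H(\nu P_t|\pi_\theta P_t)&\le\rho\,\kappa(t)\,H(\nu|\pi_\theta),\label{S1}\\
H(\nu P_t|\pi_{\theta'}P_t)&\le C\kappa(t)
\big\{H(\nu|\pi_\theta)+T_-^{-2}|\theta-\theta'|^2\big\}.\label{S2}
\end{align}
\end{thm}

We use freely the chain rule, the joint convexity of $H$, the data processing
inequality, and the variational bound
\begin{equation}\label{DV}
\nu(f)\le H(\nu|\mu)+\log\mu(\e^f).
\end{equation}
Let $\gamma_\Sigma$ be the centered Gaussian law on $\R^n$ with covariance
$\Sigma$. We also need F\"ollmer's formula (see \cite{Le}): if
$H(\sigma|\gamma_I)<\infty$, then
\begin{equation}\label{Fo}
H(\sigma|\gamma_I)=\min\ \frac12\,\E\int_0^1|u_s|^2\,\dd s .
\end{equation}
The minimum is over all filtered probability spaces carrying a Brownian motion
$W$ and an adapted process $u$ such that $W_1+\int_0^1u_s\,\dd s$ has law
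$\sigma$. The following lemma allows us to change the Gaussian reference
measure.

\begin{lem}\label{L1}
If $T_-I\le\Sigma,\Sigma'\le T_+I$, then for every probability measure $\sigma$
on $\R^n$,
\[
H(\sigma|\gamma_{\Sigma'})\le(1+2\rho)H(\sigma|\gamma_\Sigma)
+C\,T_-^{-2}\|\Sigma-\Sigma'\|_{\HS}^2,
\]
where $C$ depends only on $\rho$.
\end{lem}

\begin{proof}
Assume that $H(\sigma|\gamma_\Sigma)<\infty$, so that $\sigma$ has a finite
second moment. Let $\ell=\log(\dd\gamma_\Sigma/\dd\gamma_{\Sigma'})$ and
$\beta=1/(2\rho)$. By \eqref{DV},
\[
H(\sigma|\gamma_{\Sigma'})=H(\sigma|\gamma_\Sigma)+\sigma(\ell)
\le(1+2\rho)H(\sigma|\gamma_\Sigma)+2\rho\log\gamma_\Sigma(\e^{\beta\ell}).
\]
Let $a_1,\dots,a_n$ be the eigenvalues of
$\Sigma'^{-1/2}(\Sigma-\Sigma')\Sigma'^{-1/2}$. Then
$1+a_i\in[\rho^{-1},\rho]$ and
$\sum_ia_i^2\le T_-^{-2}\|\Sigma-\Sigma'\|_{\HS}^2$. Under $\gamma_\Sigma$, the
function $\ell$ is distributed as $\frac12\sum_i\{a_iZ_i^2-\log(1+a_i)\}$ with
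independent standard normal $Z_i$. Therefore
\[
\log\gamma_\Sigma(\e^{\beta\ell})
=-\frac12\sum_i\big\{\log(1-\beta a_i)+\beta\log(1+a_i)\big\}.
\]
Each summand is a smooth function of $a_i\in[\rho^{-1}-1,\rho-1]$ which vanishes
at $0$ together with its derivative. So the right-hand side is at most
$C\sum_ia_i^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We may assume that $H(\nu|\pi_\theta)<\infty$.

(a) We first make the dynamics linear. Attach to each site a vector
$v(x)\in\R^2$. When $\{x,y\}$ rings, multiply $(v(x),v(y))\in\R^4$ by a new Haar
distributed element of $O(4)$. If $y\in\partial V$, take for $v(y)$ a new vector
of law $\gamma_{T_yI}$, and discard it after the multiplication. For a uniform
point on the unit sphere of $\R^4$, the sum of the squares of two coordinates is
uniform on $[0,1]$. Hence $\zeta_t(x)=|v_t(x)|^2/2$ is the KMP process.

Let $\omega$ record the rings and the orthogonal matrices up to time $t$. Given
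$\omega$, we have $v_t=Av_0+A'g$, where $g$ lists the reservoir vectors and the
matrices $A,A'$ depend only on $\omega$. The matrix $(A\ A')$ consists of some of
the rows of an orthogonal matrix, so $AA^*+A'A'^*=I$. Thus $\|A\|\le1$, and the
conditional covariance $\Gamma$ of $A'g$ satisfies
\begin{equation}\label{Gam}
T_-(I-AA^*)\le\Gamma\le T_+(I-AA^*).
\end{equation}
If $g$ is replaced by $0$, the mean energies solve $\partial_tf=Lf$ with zero
boundary values. Since $L$ is symmetric,
\begin{equation}\label{EA}
\E|Av|^2=\sum_{x\in V}q_t(x)|v(x)|^2\le\kappa(t)|v|^2,\qquad v\in(\R^2)^V .
\end{equation}

Let $\Theta,\Theta'$ be the diagonal matrices with blocks $\theta(x)I$ and
$\theta'(x)I$. Lift $\nu$ to a law $\bar\nu$ on $(\R^2)^V$ by giving the vectors
independent uniform directions. The lift of $\pi_\theta$ is $\gamma_\Theta$, so
$H(\bar\nu|\gamma_\Theta)=H(\nu|\pi_\theta)$. Let $\sigma_\omega$ be the law of
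$v_t$ given $\omega$ when $v_0\sim\bar\nu$, and put
\[
\Sigma=A\Theta A^*+\Gamma,\qquad\Sigma'=A\Theta'A^*+\Gamma .
\]
By \eqref{Gam}, both matrices lie between $T_-I$ and $T_+I$. Data processing and
convexity give
\begin{equation}\label{conv}
H(\nu P_t|\pi_\theta P_t)\le\E H(\sigma_\omega|\gamma_\Sigma),\qquad
H(\nu P_t|\pi_{\theta'}P_t)\le\E H(\sigma_\omega|\gamma_{\Sigma'}).
\end{equation}

(b) Let $(W,u)$ be optimal in \eqref{Fo} for the law of $\Theta^{-1/2}v_0$, and
let $W'$ be a further Brownian motion. We take $(W,u)$, $W'$ and $\omega$
independent. Set $M=\Sigma^{-1/2}A\Theta^{1/2}$. For fixed $\omega$, the process
$\widetilde W=MW+\Sigma^{-1/2}\Gamma^{1/2}W'$ is a standard Brownian motion, and
$\widetilde W_1+\int_0^1Mu_s\,\dd s$ has the law of $\Sigma^{-1/2}v_t$. So
\eqref{Fo} and \eqref{EA} yield
\begin{equation}\label{BL}
\E H(\sigma_\omega|\gamma_\Sigma)\le\frac12\,\E\int_0^1|Mu_s|^2\,\dd s
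\le\frac{\rho\,\kappa(t)}2\,\E\int_0^1|u_s|^2\,\dd s
=\rho\,\kappa(t)H(\nu|\pi_\theta).
\end{equation}
With \eqref{conv}, this proves \eqref{S1}.

(c) We have $\Sigma-\Sigma'=A(\Theta-\Theta')A^*$ and $\|A\|\le1$. Applying
\eqref{EA} to the columns of $\Theta-\Theta'$, we get
\[
\E\|\Sigma-\Sigma'\|_{\HS}^2\le\E\|A(\Theta-\Theta')\|_{\HS}^2
\le2\kappa(t)|\theta-\theta'|^2 .
\]
Now \eqref{S2} follows from \eqref{conv}, Lemma \ref{L1} and \eqref{BL}.
\end{proof}

\section{Proof of Theorem \ref{T3}}

In this section $C$ denotes universal constants. Let
$\varphi(s)=s\log s-s+1$ and $\Phi(s)=\varphi(1+|s|)$. The function $\Phi$ is
even and convex. On $(0,\infty)$ we have $\Phi'(s)=\log(1+s)$, the ratio
$\Phi(s)/s$ increases, and the ratio $\Phi(s)/s^2$ decreases. Moreover,
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(s)\le\tfrac12s^2,\qquad \Phi(s)\ge\tfrac13s^2\ \ (|s|\le1),\qquad
\Phi(s)\le\varphi(1+s)\le3\Phi(s)\ \ (s\ge-1),\\
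\Phi(s_1+\dots+s_k)\le k\big\{\Phi(s_1)+\dots+\Phi(s_k)\big\}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $\eta_0=\eta_0(P)$. The lower bound holds because
$H(\mu_A|\mu)=\log(1/\mu(A))$. For the upper bound, let $P^*$ be the reversed
Markov kernel, so that $(f\mu)P=(P^*f)\mu$. It is enough to show that
\begin{equation}\label{red}
\mu\big(\Phi(P^*g-\mu(g))\big)\le C\eta_0\,\mu(\Phi(g))
\qquad\text{whenever } g\ge0,\ \mu(g)\le1 .
\end{equation}
Indeed, if $f$ is a probability density, then \eqref{red} applies to
$g_\pm=(f-1)^\pm$, and \eqref{Phi} gives
\[
\mu(\varphi(P^*f))\le6\sum_\pm\mu\big(\Phi(P^*g_\pm-\mu(g_\pm))\big)
\le C\eta_0\,\mu(\Phi(f-1))\le C\eta_0\,\mu(\varphi(f)).
\]

Fix $g$ as in \eqref{red}. For $r>0$ put $p_r=\mu(g>r)$ and
$w_r=P^*1_{\{g>r\}}-p_r$. Levels with $p_r=0$ contribute nothing and are omitted.
Then $|w_r|\le1$ and
\[
P^*g-\mu(g)=\int_0^\infty w_r\,\dd r,\qquad
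D:=\mu(\Phi(g))=\int_0^\infty p_r\log(1+r)\,\dd r .
\]
The measure $\mu_{\{g>r\}}P$ has density $1+w_r/p_r$. So by \eqref{Phi} and the
definition of $\eta_0$,
\begin{equation}\label{lev}
\mu\big(\Phi(w_r/p_r)\big)\le\eta_0\log(\e/p_r).
\end{equation}
Split $w_r=w_r'+w_r''$ with $w_r'=w_r1_{\{|w_r|\le\sqrt{p_r}\}}$. For
$R=p_r^{-1/2}\ge1$ we have $R\log(\e/p_r)\le C\Phi(R)$. Also,
$\Phi(s)\ge s^2\Phi(R)/R^2$ if $|s|\le R$, and $\Phi(s)\ge|s|\Phi(R)/R$ if
$|s|\ge R$. Thus \eqref{lev} implies
\begin{equation}\label{split}
\mu(|w_r'|^2)\le C\eta_0\,p_r^{3/2},\qquad \mu(|w_r''|)\le C\eta_0\,p_r .
\end{equation}
Let $E=\{r>1:p_r>r^{-4}\}$ and $E^c=(0,\infty)\setminus E$, and write
\[
P^*g-\mu(g)=\int_Ew_r\,\dd r+\int_{E^c}w_r'\,\dd r+\int_{E^c}w_r''\,\dd r
=:Y_1+Y_2+Y_3 .
\]

(a) The measure $p_r\,\dd r$ has mass $\mu(g)\le1$, and $\Phi(0)=0$. So Jensen's
inequality and \eqref{lev} give
\[
\mu(\Phi(Y_1))\le\int_Ep_r\,\mu\big(\Phi(w_r/p_r)\big)\,\dd r
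\le\eta_0\int_Ep_r(1+4\log r)\,\dd r\le C\eta_0D .
\]

(b) For $r\le1$, Markov's inequality gives $p_r\le1\wedge(3D/r^2)$. For
$r\in E^c$ with $r>1$, we have $p_r^{3/4}\le p_r^{1/2}/r$. Hence, using the
Cauchy--Schwarz inequality on $(1,\infty)$,
\[
\int_{E^c}p_r^{3/4}\,\dd r\le\int_0^\infty\Big(1\wedge\frac{3D}{r^2}\Big)^{3/4}\dd r
+\Big(\int_1^\infty p_r\,\dd r\Big)^{1/2}\le C\sqrt D .
\]
By Minkowski's inequality and \eqref{split}, it follows that
$\mu(\Phi(Y_2))\le\frac12\mu(Y_2^2)\le C\eta_0D$.

(c) Since $\int_0^r|w_s''|\,\dd s\le r$ and $\Phi'$ is increasing,
\[
\Phi(Y_3)\le\Phi\Big(\int_0^\infty|w_r''|\,\dd r\Big)
=\int_0^\infty\Phi'\Big(\int_0^r|w_s''|\,\dd s\Big)|w_r''|\,\dd r
\le\int_0^\infty|w_r''|\log(1+r)\,\dd r .
\]
Thus $\mu(\Phi(Y_3))\le C\eta_0D$ by \eqref{split}.

These three bounds and the last inequality in \eqref{Phi} prove \eqref{red}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

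We begin by recalling the construction of \cite{DFG}. Let $X_t$ be the KMP
process with all reservoir temperatures equal to $1$, started in
$(0,\infty)^V$. Define a process $\theta_t\in[T_-,T_+]^V$, extended by
$\theta_t(z)=T_z$ for $z\in\partial V$, as follows. When $e=\{x,y\}$ rings, the
value of $\theta$ at each endpoint lying in $V$ is replaced by
\begin{equation}\label{hid}
(1-w)\theta(x)+w\theta(y),\qquad w=\frac{X(y)}{X(x)+X(y)},
\end{equation}
where $X(x),X(y)$ are the energies entering \eqref{rule}. The value \eqref{hid}
times $X(x)+X(y)$ equals $\theta(x)X(x)+\theta(y)X(y)$. So for any initial
condition, $\zeta_t(x)=\theta_t(x)X_t(x)$ is the KMP process with temperatures
$(T_z)$.

Suppose now that $X_0$ has independent exponential coordinates of mean $1$ and
is independent of $\theta_0$. At the first ring, $w$ is uniform on $[0,1]$ and
independent of $X(x)+X(y)$. Hence the updated $X$ has the same law as $X_0$ and
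is independent of $(\theta_0,w)$. By induction over the rings, $\zeta_t$ has
conditional law $\pi_{\theta_t}$ given $\theta_t$, and $\theta_t$ is by itself a
Markov process with generator
\[
\A f(\theta)=\sum_ec_e\int_0^1\big\{f(\theta^{e,w})-f(\theta)\big\}\,\dd w .
\]
Here $\theta^{e,w}$ is the profile after the update \eqref{hid} with parameter
$w$. This is a Feller process on a compact space, so it has an invariant law
$m$. Consequently
\begin{equation}\label{mix}
\mu=\int\pi_\theta\,m(\dd\theta)
\end{equation}
is invariant for $P_t$. There is no other invariant law. Indeed, two KMP
processes with deterministic initial states and the same noise satisfy
$\E\|\zeta_t-\zeta_t'\|_1\le\kappa(t)\|\zeta_0-\zeta_0'\|_1\to0$.

From now on, $\PP$ and $\E$ refer to the stationary process $(\theta_t,X_t)$
with $\theta_0\sim m$. When $T_-<T_+$, put
\[
u=\frac{\theta-h}{T_+-T_-},\qquad S(\theta)=|u|^2,\qquad
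\bar S=\lambda\int_0^{1/\lambda}S(\theta_s)\,\dd s .
\]

\begin{lem}\label{L2}
If $T_-<T_+$, then
$\displaystyle\E\exp\Big[\frac{\bar S}{16000\,(1+\Lambda)}\Big]\le\e^7$.
\end{lem}

\begin{proof}
We construct a Lyapunov function from $S$ and a weaker quadratic form. Write
$\delta f=f(\theta^{e,w})-f(\theta)$ for the increment of a function $f$, and let
\[
b_e=\frac{\theta(y)-\theta(x)}{T_+-T_-}\quad(e=\{x,y\}),\qquad
B=\sum_ec_eb_e^2 .
\]
The increment of $u$ is $\xi=b_e\{w1_x-(1-w)1_y\}$, where $1_z:=0$ for
$z\in\partial V$. We have $\|u\|_\infty\le1$ and $\|\xi\|_1\le|b_e|\le1$. Since
$h$ is harmonic and $u$ vanishes on $\partial V$,
\[
\A u=Lu,\qquad B=J-2\langle u,Lu\rangle .
\]

(a) We have $\delta S=2\langle u,\xi\rangle+|\xi|^2$ and
$\int_0^1|\xi|^2\,\dd w\le\frac23b_e^2$. Therefore
\begin{equation}\label{AS}
\A S\le J-\tfrac13B,\qquad|\delta S|\le3|b_e| .
\end{equation}

(b) Let $K=\lambda(\lambda-L)^{-1}$, $Q=\langle u,Ku\rangle$ and
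$r=\lambda\max_xG(x,x)$. Note that $r\le1$ and $rJ=\lambda\Lambda$. The matrix
$K$ is substochastic, and $0\le K\le\lambda G\le I$ as quadratic forms. Hence
\[
|K(x,y)|\le r,\qquad |Ku(x)|^2\le1\wedge\big(K(x,x)Q\big)\le1\wedge(rS).
\]
Every eigenvalue $\alpha$ of $-L$ satisfies
$2\lambda\alpha/(\lambda+\alpha)\ge\lambda$, so
$2\langle Ku,Lu\rangle\le-\lambda S$. From
$\delta Q=2\langle Ku,\xi\rangle+\langle\xi,K\xi\rangle$ we now obtain
\begin{equation}\label{AQ}
\A Q\le-\lambda S+rB,\qquad|\delta Q|\le3,\qquad
|\delta Q|^2\le\big\{8\,(1\wedge(rS))+2r\big\}b_e^2 .
\end{equation}

(c) Set
\[
\varepsilon=\frac1{2(1+\Lambda)},\qquad
\psi(s)=27r+\varepsilon\,(1\wedge(rs)),\qquad \Psi=\int_0^S\psi(s)\,\dd s .
\]
The function $\psi$ is $r$-Lipschitz and $27r\le\psi\le28$. Below, $\psi$ stands
for $\psi(S)$. By \eqref{AS},
\[
|\delta\Psi-\psi\,\delta S|\le\tfrac r2|\delta S|^2\le\tfrac16\psi\,b_e^2,
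\]
and consequently
\begin{equation}\label{AP}
\A\Psi\le\psi J-\tfrac16\psi B,\qquad|\delta\Psi|\le4\psi|b_e| .
\end{equation}
Let $F=Q+\Psi$, so that $0\le F\le29S$. We have $rB\le\psi B/27$ and
$\psi J\le\lambda\Lambda(27+\varepsilon S)\le27\lambda\Lambda+\lambda S/2$. Thus
\eqref{AQ} and \eqref{AP} give
\[
\A F\le\lambda\big(27\Lambda-\tfrac12S\big)-\tfrac18\psi B,\qquad
|\delta F|\le115,
\]
and also
\[
|\delta F|^2\le2\Big(\frac8\varepsilon+16\cdot28\Big)\psi\,b_e^2
\le\frac{500}\varepsilon\,\psi\,b_e^2 .
\]
Take $a=\varepsilon/4000$ and $Z=\e^{aF}$. Since $\e^z-1\le z+z^2$ for
$|z|\le1$,
\begin{equation}\label{AZ}
\A Z\le aZ\big(\A F+\tfrac18\psi B\big)
\le a\lambda\big(27\Lambda-\tfrac12S\big)Z .
\end{equation}

(d) Integrating \eqref{AZ} against $m$ gives $m\big((S-54\Lambda)Z\big)\le0$.
Let $s_0=55(1+\Lambda)$. On $\{S\le s_0\}$ we have $Z\le\e$, while on
$\{S>s_0\}$ we have $S-54\Lambda\ge1+\Lambda$. Hence
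$(1+\Lambda)\,m(Z1_{\{S>s_0\}})\le54\e\Lambda$, and so $m(Z)\le55\e$. By
\eqref{AZ}, the process
\[
Z(\theta_t)\exp\Big[a\lambda\int_0^t\big(\tfrac12S(\theta_s)-27\Lambda\big)\dd s\Big]
\]
is a supermartingale in the filtration of $\theta$. Taking $t=1/\lambda$ and
using $Z\ge1$, we get
\[
\E\,\e^{a\bar S/2}\le\e^{27a\Lambda}\,m(Z)\le55\e^2\le\e^7 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Below, $C$ denotes constants depending only on $\rho$.

(a) If $T_-=T_+$, then $\mu=\pi_\theta$ for the constant profile $\theta$, and
\eqref{S1} gives $\eta(P_t)\le\kappa(t)$.

(b) Let $T_-<T_+$. Fix a set $A$ with $p=\mu(A)>0$, and put
$\Q=\PP(\,\cdot\,|\zeta_0\in A)$. Then $H(\Q|\PP)=\log(1/p)$. The conditioning
does not affect the driving noise, so $\zeta_s$ has law $\mu_AP_s$ under $\Q$.
Write the $\Q$-law of $(\theta_s,\zeta_s)$ as
$m_s(\dd\theta)\,\nu_{s,\theta}(\dd\zeta)$. Its $\PP$-law is
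$m(\dd\theta)\,\pi_\theta(\dd\zeta)$, so the chain rule gives
\[
\int H(\nu_{s,\theta}|\pi_\theta)\,m_s(\dd\theta)\le\log(1/p).
\]
Let $s\in[0,1/\lambda]$ and $t\ge0$. By \eqref{mix}, we have
$\mu=\int\pi_{\theta'}P_t\,m(\dd\theta')$. Data processing, convexity and
\eqref{S2} then yield
\begin{align*}
H(\mu_AP_{t+1/\lambda}|\mu)&\le H(\mu_AP_sP_t|\mu)
\le\iint H(\nu_{s,\theta}P_t|\pi_{\theta'}P_t)\,m_s(\dd\theta)\,m(\dd\theta')\\
&\le C\kappa(t)\big\{\log(1/p)+m_s(S)+m(S)\big\}.
\end{align*}
In the last step we used
$T_-^{-2}|\theta-\theta'|^2\le2(\rho-1)^2\{S(\theta)+S(\theta')\}$.

Now average over $s\in[0,1/\lambda]$. The terms $m_s(S)$ and $m(S)$ become
$\E_\Q\bar S$ and $\E\bar S$. By \eqref{DV} and Lemma \ref{L2}, both are at most
$16000(1+\Lambda)\{7+\log(1/p)\}$. Since $A$ was arbitrary,
\[
\eta_0(P_{t+1/\lambda})\le C(1+\Lambda)\kappa(t).
\]
Theorem \ref{T3} turns this into the upper bound in \eqref{main} for times at
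least $1/\lambda$. For smaller times the bound follows from
$\eta(P_t)\le1=\kappa(0)$.

(c) For the lower bound, fix $x\in V$, $T\in(0,T_+)$ and $\beta\in(0,1/T_+)$.
We claim that $m(\theta(x)>T)>0$. Choose a path through $V$ from a reservoir of
temperature $T_+$ to $x$. With positive probability, the only rings in $[0,1]$
are those along this path, in order, and each puts almost all the weight in
\eqref{hid} on the endpoint nearer to the reservoir. On this event
$\theta_1(x)>T$, which proves the claim.

Let $m'=m(\cdot\,|\theta(x)>T)$. For $b>T_+$, let $\nu_b$ be the product of
exponential laws with mean $b$ at $x$ and mean $T_+$ elsewhere. The exponential
law of mean $b$ has relative entropy $b/s-1-\log(b/s)$ with respect to that of
mean $s$. Hence \eqref{mix} and the chain rule give, as $b\to\infty$,
\[
H(\nu_b|\mu)\le H(m'|m)+\int H(\nu_b|\pi_\theta)\,m'(\dd\theta)
\le\frac bT+O(1).
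\]
On the other hand, the total energy $\|\zeta\|_1$ has mean at least $b\,q_t(x)$
under $\nu_bP_t$. Moreover,
$\mu(\e^{\beta\|\zeta\|_1})\le(1-\beta T_+)^{-|V|}$ by \eqref{mix}. So
\eqref{DV} gives
\[
H(\nu_bP_t|\mu)\ge\beta b\,q_t(x)-O(1).
\]
Thus $\eta(P_t)\ge\beta T\,q_t(x)$. Letting $T\uparrow T_+$ and
$\beta\uparrow1/T_+$ proves $\eta(P_t)\ge\kappa(t)$.

Finally, $\kappa(t)$ is the $\ell^\infty$ operator norm of $\e^{tL}$, so
\begin{equation}\label{kap}
\e^{-\lambda t}\le\kappa(t)\le|V|^{1/2}\e^{-\lambda t}.
\end{equation}
This identifies the limit of $t^{-1}\log\eta(P_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For the chain, $G(x,x)=2x(N+1-x)/(N+1)$, and $J=1/(N+1)$ when $T_-<T_+$. Hence
$\Lambda\le\frac12$. The eigenvalues of $-L$ are
$\lambda_k=1-\cos\frac{k\pi}{N+1}$, $1\le k\le N$, and $\lambda_1=\lambda$.
Expanding in eigenvectors,
\[
q_t(x)=\frac2{N+1}\sum_{k\le N,\ k\text{ odd}}
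\cot\Big(\frac{k\pi}{2N+2}\Big)\sin\Big(\frac{k\pi x}{N+1}\Big)\e^{-\lambda_kt}
\le\frac4\pi\sum_{k\le N,\ k\text{ odd}}\frac{\e^{-\lambda_kt}}k .
\]
Since $\lambda_k\ge4k^2\lambda/\pi^2$, we have
$\lambda_k-\lambda\ge k^2\lambda/4$ for $k\ge3$. Thus
$\kappa(t)\le2\e^{-\lambda t}$ for $t\ge1/\lambda$, and so
$\kappa(t)\le\e^{1-\lambda t}$ for all $t\ge0$. Together with \eqref{main} and
\eqref{kap}, this gives the two bounds on $\eta(P_t)$, and hence the entropy
estimate.

For the variance we linearize, as in \cite{AG}. Apply the entropy estimate to
$\nu=(1+sg)\mu$, where $g$ is bounded and $\mu(g)=0$, and let $s\to0$. This gives
$\mu(|P_t^*g|^2)\le C\e^{-\lambda t}\mu(g^2)$. By density and duality, $P_t$
satisfies the same bound on the mean zero subspace of $L^2(\mu)$.
\end{proof}

\end{document}
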